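\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{lmodern, enumerate, fullpage}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\La}{\boldsymbol{\Lambda}}
\newcommand*{\bk}{\boldsymbol{k}}
\newcommand*{\Y}{\widehat{\mathrm{Y}}}
\newcommand*{\D}{\widehat{\mathrm{D}}}
\newcommand*{\HH}{\mathrm{H}}
\newcommand*{\Sy}{\mathfrak{S}}
\newcommand*{\PP}{\mathcal{P}}
\newcommand*{\JJ}{\mathfrak{J}}
\newcommand*{\mm}{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}
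\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title{Cyclotomic Yokonuma--Hecke algebras and quiver Hecke algebras: the modular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rostam proved that cyclotomic Yokonuma--Hecke algebras of type A are cyclotomic quiver Hecke algebras when the characteristic $p$ of the base field does not divide the order $d$ of the torus generators. We treat the case $p \mid d$. Every block is a filtered deformation of a graded quiver Hecke algebra with two families of dots, and we determine exactly when the two are isomorphic. For the usual quadratic relation and any level, the algebra of rank $n$ is isomorphic to its graded model if $n < p$, and is not even derived equivalent to it if $n \geq p$. In the degenerate case the isomorphism always holds.
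\end{abstract}

\section*{Introduction}

Yokonuma \cite{Yo} introduced his Hecke algebras as endomorphism algebras of the permutation module of a finite Chevalley group on the cosets of a maximal unipotent subgroup. In type A they deform the group algebra of $(\mathbb{Z}/d\mathbb{Z}) \wr \Sy_n$. Chlouveraki and Poulain d'Andecy \cite{ChPA} studied affine and cyclotomic versions, which for $d = 1$ are the affine Hecke algebras and the Ariki--Koike algebras.

Quiver Hecke algebras are graded algebras due to Khovanov and Lauda \cite{KhLau} and Rouquier \cite{Rou1}. By a theorem of Brundan and Kleshchev \cite{BrKl} (see also \cite{Rou1}), Ariki--Koike algebras are among their cyclotomic quotients. Rostam \cite{Ros} extended this theorem to cyclotomic Yokonuma--Hecke algebras and their degenerations, over a field containing a primitive $d$th root of unity. This hypothesis excludes the characteristics $p$ dividing $d$, which we call the \emph{modular case}. The decomposition theorems of \cite{Lu2, JaPA, PA, CuWa} exclude it too, since they begin by diagonalising the torus. Yet the modular case occurs naturally: it contains Yokonuma's algebra for $\mathrm{GL}_n(\mathbb{F}_q)$ at the primes dividing $q - 1$.

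Two kinds of results are known in the modular case. The first kind concerns Hecke algebras attached to an arbitrary finite group or Frobenius algebra, studied by Wan and Wang \cite{WaWa}, Savage \cite{Sa}, Rosso and Savage \cite{RoSa} and Mathas and Stroppel \cite{MaSt}. These works give bases and simple modules, and the last one points out that a quiver Hecke counterpart is missing. The second kind concerns level one: if $p$ divides $q-1$ but not the order of the Weyl group, then the principal block of Yokonuma's algebra is a group algebra. This goes back to Puig \cite{Pu}, and was extended to $p$-adic reflection groups by Kessar, Malle and Semeraro \cite{KMS}.

The aim of this paper is to find the exact form of Rostam's theorem in the modular case. The cyclotomic Yokonuma--Hecke algebra $\Y_{d,n}^{\La}(z)$ then depends on a parameter $z$, which replaces $(q-1)/d$. We define a graded cyclotomic quiver Hecke algebra $\HH_n^{\La}$. It has a second family of dots, accounting for the radical of the torus algebra, so it is a generalisation of the algebras of \cite{KhLau, Rou1} and not a special case of them. We show that $\Y_{d,n}^{\La}(z)$ always has the presentation of $\HH_n^{\La}$ up to explicit terms of higher degree (Theorem~\ref{thm:presentation}). Our main result, Theorem~\ref{thm:main}, decides block by block whether these terms can be removed. For a non-zero scalar $z$ and any weight $\La$, it gives:
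\[
\Y_{d,n}^{\La}(z) \simeq \HH_n^{\La} \iff n < p.
\]
When $n \geq p$ the two algebras are not derived equivalent. We also allow $z$ to be a unit of the group algebra of $\mathbb{Z}/d\mathbb{Z}$, and we characterise the units for which the isomorphism holds for all $n$. For the degenerate algebras, Rostam's theorem extends with no restriction (Theorem~\ref{thm:degenerate}). As an application, we find that in characteristic $p \mid q-1$ Yokonuma's algebra of $\mathrm{GL}_n(\mathbb{F}_q)$ is the group algebra of $\mathbb{F}_q^\times \wr \Sy_n$ if and only if $n < p$, or $p = 2$ and $q \equiv 3 \pmod 4$.

The paper is organised as follows. Section~\ref{sec:setting} contains the definitions. In Section~\ref{sec:generators} we embed completions of our algebras in a skew group algebra. This technique comes from \cite{Lu1, Rou1, We}, and a similar embedding with Frobenius coefficients is used by Lai and Minets \cite{LaMi}. In Section~\ref{sec:lifting} we find an obstruction to lifting $\Sy_p$ into the Yokonuma--Hecke algebra. The main theorem is proved in Section~\ref{sec:isomorphism}, and its degenerate version in Section~\ref{sec:degenerate}. Section~\ref{sec:levelone} gives the application to $\mathrm{GL}_n(\mathbb{F}_q)$. It also exhibits modular Yokonuma--Hecke algebras with no non-trivial grading at all, so that no other choice of graded model can give an unconditional theorem.

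\section{Setting}
\label{sec:setting}

Let $d, n \geq 1$ and let $F$ be a field whose characteristic $p$ divides $d$. We write $d = Nd'$, where $N$ is a power of $p$ and $p \nmid d'$. We assume that $t^d - 1$ splits over $F$ and we denote by $J$ its set of roots, so that $|J| = d'$. We fix a finite non-empty set $I \subseteq F^\times$ and a family $\La = (\Lambda_i)_{i \in I}$ of positive integers, with \emph{level} $|\La| \coloneqq \sum_i \Lambda_i$.

We set $K \coloneqq I \times J$ and $\Lambda_{(i,j)} \coloneqq \Lambda_i$. We write $\alpha \models_K n$ if $\alpha = (\alpha_k)_{k \in K}$ is a family of non-negative integers with sum $n$. Then $K^\alpha \subseteq K^n$ is the $\Sy_n$-orbit of the tuples in which each $k$ occurs $\alpha_k$ times. The entries of $\bk \in K^n$ are written $k_a = (i_a, j_a)$. If elements $T_1, \dots, T_{n-1}$ satisfy the braid relations of the transpositions $s_a = (a, a+1)$, then $T_w$ denotes their product along a reduced expression of $w \in \Sy_n$.

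\subsection{Cyclotomic Yokonuma--Hecke algebras}

Let $z$ be an invertible element of $F[t]/(t^d-1)$ and let
\[
P \coloneqq F[X_1^{\pm 1}, \dots, X_n^{\pm 1}, t_1, \dots, t_n]/(t_1^d - 1, \dots, t_n^d - 1).
\]
For $a \neq b$ we set $\delta_{a,b} \coloneqq z(t_a)\sum_{m=0}^{d-1} t_a^m t_b^{-m}$, and we write $\delta_a \coloneqq \delta_{a,a+1}$. Since $(t_a - t_b)\delta_{a,b} = 0$ and $d = 0$ in $F$, we have, for distinct $a, b, c$:
\begin{equation}
\label{eq:ties}
\delta_{a,b} = \delta_{b,a}, \qquad \delta_{a,b}^2 = 0, \qquad \delta_{a,b}\delta_{b,c} = \delta_{a,b}\delta_{a,c}.
\end{equation}
The \emph{affine Yokonuma--Hecke algebra} $\Y_{d,n}(z)$ is generated by $P$ and by elements $g_1, \dots, g_{n-1}$, subject to the braid relations and to:
\begin{align*}
g_a^2 &= 1 + \delta_a g_a, & g_a t_b &= t_{s_a(b)} g_a,
\\
g_a X_a g_a &= X_{a+1}, & g_a X_b &= X_b g_a \quad (b \neq a, a+1).
\end{align*}
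The \emph{cyclotomic Yokonuma--Hecke algebra} $\Y_{d,n}^{\La}(z)$ is its quotient by the relation $\prod_{i \in I}(X_1 - i)^{\Lambda_i} = 0$.

\begin{remark}
The quadratic relation of \cite{Ros} is $g_a^2 = q + \frac{q-1}{d}\sum_m t_a^m t_{a+1}^{-m} g_a$. The substitution $q = 1 + dz$ removes the denominator, and in characteristic $p$ it yields our relation with $z$ a scalar. Non-scalar values of $z$ are needed for $\mathrm{GL}_n(\mathbb{F}_q)$, see \S\ref{subsec:yokonuma}.
\end{remark}

Our algebra is the quantum cyclotomic wreath algebra of $F[t]/(t^d-1)$, for the trace form sending $f$ to the constant coefficient of $z^{-1}f$. The basis theorem of \cite[\S 4]{RoSa} (see also \cite{MaSt}) gives:
\begin{equation}
\label{eq:dimension}
\dim \Y_{d,n}^{\La}(z) = (d\,|\La|)^n\, n!.
\end{equation}

Let $A \coloneqq F[u]/(u^N)$. Differentiation is well defined on $A$. An element of $A$ is a derivative if and only if its coefficient of $u^m$ vanishes for all $m \equiv -1 \pmod p$.

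\begin{definition}
For $j \in J$ we set $\gamma^{(j)}(u) \coloneqq d'(1+u)\, z\big(j(1+u)\big) \in A^\times$. We say that $z$ is \emph{exact at $j$} if $1/\gamma^{(j)}$ is a derivative in $A$.
\end{definition}

A scalar $z \in F^\times$ is exact at no $j$, because $u^{p-1}$ occurs in $(1+u)^{-1}$. The element $z = t^{-1}$ is exact at every $j$.

\subsection{Cyclotomic quiver Hecke algebras}

Let $\alpha \models_K n$. We consider the commutative algebra
\[
P_\alpha \coloneqq \bigoplus_{\bk \in K^\alpha} \big(F[y_1, \dots, y_n, u_1, \dots, u_n]/(u_1^N, \dots, u_n^N)\big)\, e(\bk),
\]
where the $e(\bk)$ are orthogonal idempotents. We set:
\begin{equation}
\label{eq:theta}
\epsilon_{a,b} \coloneqq \sum_{\bk \,:\, k_a = k_b} e(\bk), \qquad \theta_{a,b} \coloneqq (u_a - u_b)^{N-1}\epsilon_{a,b}, \qquad \theta_a \coloneqq \theta_{a,a+1}.
\end{equation}
As $(u_a - u_b)^N = 0$, the elements $\theta_{a,b}$ also satisfy \eqref{eq:ties}. The \emph{quiver Hecke algebra} $\HH_\alpha$ is generated by $P_\alpha$ and by $\psi_1, \dots, \psi_{n-1}$, subject to the braid relations and to:
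\begin{gather}
\psi_a e(\bk) = e(s_a \cdot \bk)\psi_a, \qquad \psi_a u_b = u_{s_a(b)}\psi_a,
\\
\psi_a y_b = y_b \psi_a \quad (b \neq a, a+1),
\\
\label{eq:quadratic}
\psi_a^2 = 1,
\\
\label{eq:dotslide}
\psi_a y_{a+1} - y_a \psi_a = y_{a+1}\psi_a - \psi_a y_a = \theta_a.
\end{gather}
The \emph{cyclotomic quiver Hecke algebra} $\HH_\alpha^{\La}$ is its quotient by the relations $y_1^{\Lambda_{k_1}} e(\bk) = 0$, and we set $\HH_n^{\La} \coloneqq \bigoplus_{\alpha \models_K n} \HH_\alpha^{\La}$. These algebras do not depend on $z$. They are graded by:
\[
\deg e(\bk) = \deg \psi_a = 0, \qquad \deg u_a = 1, \qquad \deg y_a = N-1.
\]

\begin{remark}
In the quiver of \cite{Ros}, an arrow multiplies the eigenvalue of $X_a$ by $q$. Here $q = 1$, so all arrows are loops and distinct vertices are not linked. For a single vertex, $\HH_\alpha$ is the affine wreath product algebra of $A$ in the sense of \cite{KlMu, Sa}.
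\end{remark}

\begin{lemma}
\label{lem:spanning}
The algebra $\HH_\alpha^{\La}$ is spanned by the elements
\begin{equation}
\label{eq:basis}
y_1^{m_1} \cdots y_n^{m_n}\, u_1^{m'_1} \cdots u_n^{m'_n}\, e(\bk)\, \psi_w \qquad (\bk \in K^\alpha,\ w \in \Sy_n,\ 0 \leq m_a < \Lambda_{k_a},\ 0 \leq m'_a < N).
\end{equation}
In particular, $\dim \HH_n^{\La} \leq (d\,|\La|)^n n!$ and the $y_a$ are nilpotent.
\end{lemma}

\begin{proof}
We filter by the total degree in $y_1, \dots, y_n$. In the associated graded algebra the term $\theta_a$ disappears from \eqref{eq:dotslide}. Conjugating the cyclotomic relations by the $\psi_w$ then gives $y_a^{\Lambda_{k_a}} e(\bk) = 0$ for all $a$, whence the spanning family. The $y_a$ are nilpotent because they have positive degree in a finite-dimensional graded algebra.
\end{proof}

\section{Quiver Hecke generators of \texorpdfstring{$\Y_\alpha^{\La}(z)$}{Y}}
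\label{sec:generators}

\subsection{Idempotents and completion}
\label{subsec:idempotents}

For $f \in P$ we have in $\Y_{d,n}(z)$:
\begin{equation}
\label{eq:bernstein}
g_a f = s_a(f) g_a + X_{a+1}\frac{\delta_a\,(f - s_a(f))}{X_{a+1} - X_a}.
\end{equation}
Indeed, the fraction lies in $P$ since $(t_a - t_{a+1})\delta_a = 0$, and the formula holds on generators and is stable under products. Hence $P^{\Sy_n}$ is central.

The elements $t_a^{d'} - 1$ generate a nilpotent ideal of $\Y_{d,n}^{\La}(z)$ which contains the $\delta_a$. Modulo this ideal, every $X_a$ is conjugate to $X_1$. Thus the eigenvalues of $X_a$ lie in $I$, while those of $t_a$ lie in $J$. For $\bk \in K^n$, let $e(\bk)$ be the idempotent in the image of $P$ which projects onto the generalised eigenspace where $(X_a, t_a)$ has eigenvalue $k_a$ for all $a$. The maximal ideals of $P^{\Sy_n}$ correspond to the orbits of maximal ideals of $P$. So the idempotent $e(\alpha) \coloneqq \sum_{\bk \in K^\alpha} e(\bk)$ lies in the image of $P^{\Sy_n}$, and it is central. We set $\Y_\alpha^{\La}(z) \coloneqq e(\alpha)\Y_{d,n}^{\La}(z)$.

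We now fix $\alpha \models_K n$. The completion of $P$ along the orbit $K^\alpha$ is
\[
\PP \coloneqq \bigoplus_{\bk \in K^\alpha} \big(F[[x_1, \dots, x_n]][v_1, \dots, v_n]/(v_1^N, \dots, v_n^N)\big)\, e(\bk),
\]
where $X_a e(\bk) = i_a(1+x_a)e(\bk)$ and $t_a e(\bk) = j_a(1+v_a)e(\bk)$. Let $L$ be the total ring of fractions of $\PP$. If $j_a \neq j_b$ then $(t_a - t_b)e(\bk)$ is invertible in $\PP e(\bk)$, so $\delta_{a,b}e(\bk) = 0$. If $j_a = j_b$ then $(t_a/t_b)^N = 1$ in $\PP e(\bk)$, so that
\[
\sum_{m=0}^{d-1} (t_a/t_b)^m = d'(t_a/t_b - 1)^{N-1} = d'(1+v_b)(v_a - v_b)^{N-1}.
\]
Therefore:
\begin{equation}
\label{eq:localdelta}
\delta_{a,b}\, e(\bk) = \gamma^{(j)}(v_a)(v_a - v_b)^{N-1} e(\bk) \qquad \text{if } j_a = j_b = j.
\end{equation}

\begin{definition}
A \emph{system of coordinates} is a family of elements $y_a \in x_a\PP^\times$ and $u_a \in v_a\PP^\times$, for $1 \leq a \leq n$, such that $w(y_a) = y_{w(a)}$ and $w(u_a) = u_{w(a)}$ for all $w \in \Sy_n$.
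\end{definition}

Given such a system, the substitution $x_a \mapsto y_a$, $v_a \mapsto u_a$ is a surjective endomorphism of the noetherian ring $\PP$, hence an automorphism. In this way $\PP$ is also the completion of $P_\alpha$ along $y_1 = \dots = y_n = 0$, compatibly with the action of $\Sy_n$. In particular $y_b - y_a$ is invertible in $L$, and \eqref{eq:theta} defines elements $\theta_{a,b} \in \PP$.

\subsection{Embedding in a skew group algebra}

We write $\sigma_w$ for the element $w \in \Sy_n$ in the skew group algebra $L \rtimes \Sy_n$, and $\sigma_a \coloneqq \sigma_{s_a}$. Let $(\zeta_{a,b})_{a \neq b}$ and $(\xi_a)_a$ be families in $\PP$ on which $\Sy_n$ acts by permuting the indices. We assume that the $\zeta_{a,b}$ satisfy \eqref{eq:ties} and that the $\xi_b - \xi_a$ are invertible in $L$. We call \emph{kernel} either of the two families $r_{a,b} \coloneqq \zeta_{a,b}\kappa_{a,b}$, where
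\[
\kappa_{a,b} = \frac{\xi_b}{\xi_b - \xi_a} \qquad \text{or} \qquad \kappa_{a,b} = \frac{1}{\xi_b - \xi_a}.
\]

\begin{lemma}
\label{lem:kernel}
Let $r$ be a kernel. The elements $T_a \coloneqq \sigma_a + r_{a,a+1}$ satisfy the braid relations, and for $f \in L$:
\[
T_a^2 = 1 + (r_{a,a+1} + r_{a+1,a})T_a, \qquad T_a f = s_a(f)T_a + r_{a,a+1}(f - s_a(f)).
\]
\end{lemma}

\begin{proof}
The two displayed formulas are immediate, since $r_{a,b}^2 = r_{a,b}r_{b,a} = 0$. So is the commutation of distant generators. Writing $1, 2, 3$ for $a, a+1, a+2$ and expanding, we find:
\[
T_1T_2T_1 - T_2T_1T_2 = (r_{13}r_{21} + r_{12}r_{23} - r_{13}r_{23})\sigma_1 - (r_{13}r_{32} + r_{12}r_{23} - r_{12}r_{13})\sigma_2.
\]
By \eqref{eq:ties}, the two factors $\zeta$ in each of the six terms have product $\zeta_{12}\zeta_{23}$. We conclude with the identities $\kappa_{13}\kappa_{21} + \kappa_{12}\kappa_{23} = \kappa_{13}\kappa_{23}$ and $\kappa_{13}\kappa_{32} + \kappa_{12}\kappa_{23} = \kappa_{12}\kappa_{13}$, which hold for both choices of $\kappa$.
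\end{proof}

Let $\mathcal{H}(r) \subseteq L \rtimes \Sy_n$ be the subalgebra generated by $\PP$ and the $T_a$. Let $\mathcal{H}^{\La}(r)$ be its quotient by the ideal generated by the elements $x_1^{\Lambda_{k_1}}e(\bk)$. By definition:
\begin{equation}
\label{eq:compare}
\text{if } r_{a,b} - r'_{a,b} \in \PP \text{ for all } a \neq b, \text{ then } \mathcal{H}^{\La}(r) = \mathcal{H}^{\La}(r').
\end{equation}
We will use the following two kernels, the second one depending on a system of coordinates:
\[
r^{\mathrm{Y}}_{a,b} \coloneqq \frac{\delta_{a,b}X_b}{X_b - X_a}, \qquad r^{\HH}_{a,b} \coloneqq \frac{\theta_{a,b}}{y_b - y_a}.
\]
If $i_a \neq i_b$ then $X_b - X_a$ is invertible in $\PP e(\bk)$, and if $j_a \neq j_b$ then $\delta_{a,b}e(\bk) = 0$. Thus:
\begin{equation}
\label{eq:localkernel}
r^{\mathrm{Y}}_{a,b}\,e(\bk) \in \PP \quad \text{if } k_a \neq k_b,
\qquad\quad
r^{\mathrm{Y}}_{a,b}\,e(\bk) = \frac{\delta_{a,b}(1+x_b)}{x_b - x_a}\,e(\bk) \quad \text{if } k_a = k_b.
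\end{equation}

\begin{proposition}
\label{prop:embedding}
We have an isomorphism $\Y_\alpha^{\La}(z) \simeq \mathcal{H}^{\La}(r^{\mathrm{Y}})$ with $g_a \mapsto T_a$. For any system of coordinates, we have an isomorphism $\HH_\alpha^{\La} \simeq \mathcal{H}^{\La}(r^{\HH})$ with $\psi_a \mapsto T_a$. They extend the natural maps from $P$ and $P_\alpha$ to $\PP$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:kernel} gives a homomorphism $\Y_{d,n}(z) \to \mathcal{H}(r^{\mathrm{Y}})$. Let $\widehat{Z}$ be the completion of $Z \coloneqq P^{\Sy_n}$ at the maximal ideal given by $K^\alpha$. As $P$ is a finite $Z$-module, we have $\widehat{Z} \otimes_Z P = \PP$. We obtain a surjection
\[
\widehat{Z} \otimes_Z \Y_{d,n}(z) \to \mathcal{H}(r^{\mathrm{Y}}).
\]
Its source is spanned over $\PP$ by the $g_w$. The image $T_w$ of $g_w$ is $\sigma_w$ plus an $L$-linear combination of shorter $\sigma_{w'}$, so the $T_w$ are linearly independent over $\PP$. Hence our surjection is bijective.

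Now $\prod_i (X_1 - i)^{\Lambda_i}e(\bk)$ is the product of $x_1^{\Lambda_{k_1}}e(\bk)$ by a unit of $\PP$. Taking quotients, we get $\mathcal{H}^{\La}(r^{\mathrm{Y}}) \simeq \widehat{Z} \otimes_Z \Y_{d,n}^{\La}(z)$. The latter algebra is $\Y_\alpha^{\La}(z)$, because $\Y_{d,n}^{\La}(z)$ is finite-dimensional.

The proof for $\HH_\alpha$ is the same, with $P_\alpha$ in place of $P$. The formula $\psi_a f = s_a(f)\psi_a + \theta_a(f - s_a(f))/(y_{a+1} - y_a)$ replaces \eqref{eq:bernstein}, and completion does not change $\HH_\alpha^{\La}$ by Lemma~\ref{lem:spanning}.
\end{proof}

\subsection{A presentation}

We set $\gamma_a \coloneqq \sum_{\bk} \gamma^{(j_a)}(u_a)e(\bk) \in P_\alpha^\times$.

\begin{theorem}
\label{thm:presentation}
Let $\alpha \models_K n$.
\begin{enumerate}[(a)]
\item The algebra $\Y_\alpha^{\La}(z)$ has the same presentation as $\HH_\alpha^{\La}$, except that \eqref{eq:quadratic} and \eqref{eq:dotslide} become:
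\[
\psi_a^2 = 1 + \gamma_a\theta_a\psi_a, \qquad
\psi_a y_{a+1} - y_a\psi_a = y_{a+1}\psi_a - \psi_a y_a = \theta_a(1 + \gamma_a y_{a+1}).
\]
\item The family \eqref{eq:basis} is a basis of both algebras.
\item Let $\JJ_m \subseteq \Y_\alpha^{\La}(z)$ be the span of the monomials of degree at least $m$ in the generators $e(\bk), y_a, u_a, \psi_a$. Then $(\JJ_m)_{m \geq 0}$ is a finite filtration by ideals, and $\gr \Y_\alpha^{\La}(z) \simeq \HH_\alpha^{\La}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\widetilde{\HH}_\alpha$ be the algebra presented in (a). We take the coordinates $u_a \coloneqq v_a$ and $y_a \coloneqq x_a/\gamma_a$, and the kernel $r_{a,b} \coloneqq \epsilon_{a,b}r^{\mathrm{Y}}_{a,b}$. By \eqref{eq:compare}, \eqref{eq:localkernel} and Proposition~\ref{prop:embedding}, we have $\Y_\alpha^{\La}(z) \simeq \mathcal{H}^{\La}(r)$. By \eqref{eq:localdelta} and $\gamma_a\theta_a = \gamma_{a+1}\theta_a$, we have:
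\[
r_{a,a+1} + r_{a+1,a} = \gamma_a\theta_a, \qquad r_{a,a+1}(y_{a+1} - y_a) = \theta_a(1 + \gamma_a y_{a+1}).
\]
Moreover, $r_{a,a+1}$ annihilates $u_a - u_{a+1}$ and $e(\bk) - e(s_a \cdot \bk)$. Hence Lemma~\ref{lem:kernel} gives a homomorphism $\widetilde{\HH}_\alpha \to \Y_\alpha^{\La}(z)$ with $\psi_a \mapsto T_a$. It is surjective because the $x_a$ are nilpotent in $\Y_\alpha^{\La}(z)$.

The $u_a$ generate a nilpotent ideal of $\widetilde{\HH}_\alpha$. Modulo this ideal, the $\psi_a$ are involutions which permute the $y_b e(\bk)$ by conjugation, so the $y_b$ generate a nilpotent ideal as well. Thus the filtration of $\widetilde{\HH}_\alpha$ defined as in (c) is finite. The additional terms in (a) have higher degree, so $\HH_\alpha^{\La}$ surjects onto $\gr \widetilde{\HH}_\alpha$. We obtain:
\[
\dim \Y_\alpha^{\La}(z) \leq \dim \widetilde{\HH}_\alpha \leq \dim \HH_\alpha^{\La}.
\]
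Summing over $\alpha$ and using \eqref{eq:dimension} and Lemma~\ref{lem:spanning}, we see that these inequalities and the one of the lemma are equalities. The three assertions follow.
\end{proof}

We write $\JJ \coloneqq \JJ_1$ for the nilpotent ideal of $\Y_\alpha^{\La}(z)$ generated by the $u_a$ and $y_a$.

\begin{remark}
By (b), an element of degree $0$ of $\HH_\alpha^{\La}$ which commutes with the $u_a$ is a combination of the $e(\bk)$. If it is central, it is therefore a scalar. By (c), the algebras $\Y_\alpha^{\La}(z)$ are thus the blocks of $\Y_{d,n}^{\La}(z)$.
\end{remark}

\section{Lifting the symmetric group}
\label{sec:lifting}

The algebra $\HH_\alpha^{\La}$ contains a copy of $\Sy_n$ in degree $0$. We show in this section that this copy need not lift to $\Y_\alpha^{\La}(z)$. Throughout the section, $j \in J$ is such that $z$ is \emph{not} exact at $j$, and $\gamma \coloneqq \gamma^{(j)}$.

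\subsection{The rank \texorpdfstring{$p$}{p} algebra}

Let $C \coloneqq F[u_1, \dots, u_p]/(u_1^N, \dots, u_p^N)$, with maximal ideal $\mm$, and let $\delta_{a,b} \coloneqq \gamma(u_a)(u_a - u_b)^{N-1} \in C$. We consider the algebra
\[
B \coloneqq \bigoplus_{w \in \Sy_p} C g_w, \qquad g_a f = s_a(f)g_a \quad (f \in C), \qquad g_a^2 = 1 + \delta_a g_a,
\]
in which the $g_a$ satisfy the braid relations. By Theorem~\ref{thm:presentation}, it is $\Y_\alpha^{\La}(z)$ in level one for $\alpha_{(i,j)} = n = p$. We have $B/\mm B = F\Sy_p$. We call \emph{lift} a group homomorphism $\rho : \Sy_p \to B^\times$ with $\rho(w) \equiv g_w \pmod{\mm B}$ for all $w$.

\begin{theorem}
\label{thm:nolift}
There is no lift $\Sy_p \to B^\times$.
\end{theorem}

Let $U \coloneqq u_1 \cdots u_p$. Let $\beta : C \to C$ be the linear map which fixes the powers of $U$ and kills the other monomials; on symmetric elements, this is the Brauer homomorphism. It is $F[U]$-linear, and $\beta \circ w = \beta$ for all $w \in \Sy_p$. We set $\Omega \coloneqq \delta_{1,2}\delta_{1,3} \cdots \delta_{1,p}$.

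\begin{lemma}
\label{lem:omega}
We have $\beta(\Omega) \neq 0$.
\end{lemma}

\begin{proof}
We have $(u_1 - u_b)^{N-1} = \sum_{m=0}^{N-1} u_1^{N-1-m}u_b^m$. Hence, for $0 \leq m < N$, the coefficient of $U^m$ in $\Omega$ is the coefficient of $u^{pm - (p-1)(N-1)}$ in $\gamma^{p-1}$. These exponents include all the integers in $[0, N-1]$ which are congruent to $-1$ modulo $p$. If $\beta(\Omega) = 0$, then $\gamma^{p-1} = \phi'$ for some $\phi \in A$. This gives $\gamma^{-1} = (\gamma^{-p}\phi)'$, against our assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nolift} for \texorpdfstring{$p = 2$}{p = 2}}

We write $g \coloneqq g_1$ and $\bar{f} \coloneqq s_1(f)$. Suppose that $\rho(s_1) = \lambda g + \mu$, with $\lambda \in C^\times$ and $\mu \in C$. The equation $(\lambda g + \mu)^2 = 1$ reads:
\[
\lambda\bar\lambda + \mu^2 = 1, \qquad \bar\lambda\,\Omega = \mu + \bar\mu.
\]
We apply $\partial/\partial u_1$ to the first equality and then set $u_1 = u_2 = u$. With $\lambda_0(u) \coloneqq \lambda(u,u) \in A^\times$, we get $\lambda_0\lambda_0' = 0$. Hence $\lambda_0(u) = \chi(u^2)$ for a polynomial $\chi$ with $\chi(0) \neq 0$. As $(u_1 - u_2)\Omega = 0$, we have $\bar\lambda\,\Omega = \chi(U)\Omega$. Applying $\beta$ to the second equality now gives $\chi(U)\beta(\Omega) = 0$, which contradicts Lemma~\ref{lem:omega}.

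\subsection{Proof of Theorem~\ref{thm:nolift} for odd \texorpdfstring{$p$}{p}}

We bound in two ways the rank of a symmetriser acting on the spherical module. Such symmetrisers appear in greater generality in \cite{LaMi, MaSt}.

\paragraph*{The symmetriser.}
For $w \in \Sy_p$, let $\Inv(w)$ be the set of pairs $\{a < b\}$ with $w^{-1}(a) > w^{-1}(b)$. We set:
\[
q_w \coloneqq \prod_{\{a,b\} \in \Inv(w)} (1 + \delta_{a,b}), \qquad
h_w \coloneqq \prod_{\{a,b\} \in \Inv(w)} \big(1 + \tfrac12\delta_{a,b}\big)\, g_w, \qquad
\eta \coloneqq \sum_{w \in \Sy_p} h_w.
\]
The element $h_w$ is the product of the $h_a \coloneqq h_{s_a}$ along any reduced expression of $w$. Since $\delta_a^2 = 0$, we have $h_a(1 + h_a) = (1 + \delta_a)(1 + h_a)$. As $\eta \in (1 + h_a)B$, we get $h_a\eta = (1 + \delta_a)\eta$, and then $h_w f\eta = q_w\, w(f)\,\eta$ for all $f \in C$.

Therefore $M \coloneqq B\eta$ equals $C\eta$, which is free of rank one over $C$. Identifying $M$ with $C$, the element $\eta$ acts on $M$ by the operator
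\[
S(f) \coloneqq \sum_{w \in \Sy_p} q_w\, w(f).
\]
The equality $h_a\eta = (1 + \delta_a)\eta$ shows that $S$ takes its values in $C^{\Sy_p}$.

\begin{lemma}
\label{lem:poincare}
We have $S(1) = -\Omega$, and $\beta(S(f)) = -\beta(\Omega f)$ for all $f \in C$.
\end{lemma}

\begin{proof}
For a graph $\Gamma$ on $\{1, \dots, p\}$, seen as a set of edges, let $n_\Gamma$ be the number of $w$ with $\Gamma \subseteq \Inv(w)$. Then $S(1) = \sum_\Gamma n_\Gamma \prod_{\{a,b\} \in \Gamma}\delta_{a,b}$.

Suppose that $\Gamma$ has a connected component with $m < p$ vertices. The condition $\Gamma \subseteq \Inv(w)$ depends only on the relative order of the values of $w^{-1}$ on this component and on its complement. So $\binom{p}{m}$ divides $n_\Gamma$, and $n_\Gamma = 0$ in $F$. Next, by \eqref{eq:ties}, the product of the $\delta_{a,b}$ is $0$ if $\Gamma$ contains a cycle and is $\Omega$ if $\Gamma$ is a spanning tree. Thus $S(1) = \nu\Omega$, where $\nu \in F$ is the sum of the $n_\Gamma$ over all graphs with $p-1$ edges. This is the coefficient of $T^{p-1}$ in
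\[
\sum_{w \in \Sy_p} (1+T)^{|\Inv(w)|} = \prod_{m=1}^{p}\frac{(1+T)^m - 1}{T} = T^{p-1}\prod_{m=1}^{p-1}\frac{(1+T)^m - 1}{T},
\]
so $\nu = (p-1)! = -1$. Finally, $w^{-1}(q_w) = q_{w^{-1}}$ gives $\beta(S(f)) = \sum_w \beta(q_{w^{-1}}f) = \beta(S(1)f)$.
\end{proof}

\paragraph*{Lower bound.}
Let $\Tr \coloneqq \sum_{w} w : C \to C$. The stabiliser of a monomial which is not a power of $U$ has order prime to $p$. So the image of $\Tr$ is the graded subspace $C' \coloneqq C^{\Sy_p} \cap \ker\beta$. For $f \in \mm^m$ we have $(1-\beta)S(f) \equiv \Tr(f) \pmod{\mm^{m+1}}$. By descending induction on $m$, we deduce that
\[
(1-\beta)S : \mm^m \to C' \cap \mm^m \quad \text{is surjective for all } m \geq 0.
\]
Take $m \coloneqq (p-1)(N-1)$. The element $\Omega$ is symmetric and lies in $\mm^m$, so there is $f \in \mm^m$ with $(1-\beta)S(f) = (1-\beta)\Omega$. Since $2m > p(N-1)$, we have $\Omega f = 0$, and Lemma~\ref{lem:poincare} gives $\beta(S(f)) = 0$. Hence
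\[
S(1 + f) = -\Omega + (1-\beta)\Omega = -\beta(\Omega).
\]
By Lemma~\ref{lem:omega}, the surjection $1 - \beta : S(C) \to C'$ has a non-zero kernel. We conclude that
\begin{equation}
\label{eq:lower}
\rk S > \rk\Tr.
\end{equation}

\paragraph*{Upper bound.}
Suppose that $\rho$ is a lift, and let $\Sy_p$ act on $M$ and on $B$ by left multiplication through $\rho$. The successive quotients of the filtration $(\mm^m\eta)_m$ of $M$ are the homogeneous components of $C$, with the permutation action. They are sums of permutation modules on the cosets of Young subgroups. By Mackey's formula and Shapiro's lemma, $\mathrm{Ext}^1$ between two such modules is a sum of groups $\mathrm{Hom}(\Sy', F)$, with $\Sy'$ a product of symmetric groups. These vanish because $p$ is odd, so the filtration splits.

This has two consequences. First, the element $\eta' \coloneqq \sum_w \rho(w)$ acts on $M$ with rank $\rk\Tr$. Second, $M$ contains a fixed vector $f_0\eta$ with $f_0 \in 1 + \mm$. Now $B$ is a free $F\Sy_p$-module, since the quotients $\mm^m B/\mm^{m+1}B$ are free. Its fixed vectors therefore lie in $\eta' B$. Thus $\eta \in f_0^{-1}\eta' B$, so that $\rk S \leq \rk\Tr$. This contradicts \eqref{eq:lower}, and Theorem~\ref{thm:nolift} is proved.

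\subsection{Arbitrary rank and level}
\label{subsec:reduction}

Let $\alpha \models_K n$ be such that $\alpha_k \geq p$ for some $k = (i,j)$. We choose $\bk \in K^\alpha$ whose equal entries are adjacent and such that $k_1 = \dots = k_p = k$. Its stabiliser $W$ is a Young subgroup containing $\Sy_p$. We set $E \coloneqq e(\bk)\Y_\alpha^{\La}(z)e(\bk)$. By Theorem~\ref{thm:presentation}, we have $E/e(\bk)\JJ e(\bk) = FW$.

\begin{proposition}
\label{prop:nosection}
The algebra homomorphism $E \to FW$ has no section.
\end{proposition}

\begin{proof}
A section gives a homomorphism $\rho : \Sy_p \to E^\times$ above the inclusion $\Sy_p \subseteq W$. Passing to a quotient, we can assume that $\Lambda_i = 1$ for all $i$. By Theorem~\ref{thm:presentation}, we then have $E = \bigoplus_{w \in W} C_n g_w$, where $C_n \coloneqq F[u_1, \dots, u_n]/(u_1^N, \dots, u_n^N)$ and $g_w \coloneqq \psi_w e(\bk)$. In this proof, $\mm$ is the maximal ideal of $C_n$.

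Let $W' \coloneqq W \cap (\Sy_p \times \Sy_{n-p})$. We write $E = E' \oplus E''$, where $E'$ gathers the summands with $w \in W'$ and $E''$ the others. Then $E'$ is a subalgebra and $E''$ is an $E'$-bimodule. We decompose $\rho = \rho' + \rho''$ accordingly. Suppose that $\rho''$ takes its values in $\mm^m E''$ for some $m \geq 1$; this holds for $m = 1$. In the $F\Sy_p$-bimodule $V_m \coloneqq \mm^m E''/\mm^{m+1}E''$ we have:
\[
\rho''(ww') = w\rho''(w') + \rho''(w)w'.
\]
Conjugation by $\Sy_p$ permutes the monomial basis of $V_m$. A $p$-cycle of $\Sy_p$ commutes with no element of $W \setminus W'$, so it permutes this basis freely. Hence $V_m$ is projective for the conjugation action, and $H^1(\Sy_p, V_m) = 0$. So there is $b \in \mm^m E''$ such that $\rho''(w) = wb - bw$ in $V_m$ for all $w$. Replacing $\rho$ by $(1+b)\rho(1+b)^{-1}$, we increase $m$.

After finitely many steps, $\rho$ takes its values in $E'$. We have $E' = B \otimes B'$, where $B'$ is generated by the $u_a$ and $g_a$ of $E$ with $a > p$. The character $u_a \mapsto 0$, $g_a \mapsto 1$ of $B'$ gives a homomorphism $E' \to B$. It turns $\rho$ into a lift, which contradicts Theorem~\ref{thm:nolift}.
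\end{proof}

\section{Isomorphism theorem}
\label{sec:isomorphism}

\subsection{Statement}

Let $\mathcal{X}_\alpha$ be the commutative subalgebra of $\Y_\alpha^{\La}(z)$ generated by the $X_a$ and $t_a$. We say that a $\mathbb{Z}$-grading of $\Y_\alpha^{\La}(z)$ is \emph{of quiver Hecke type} if $\mathcal{X}_\alpha$ is a graded subalgebra whose radical lies in positive degrees. The gradings of \cite{BrKl, Ros} have this property.

\begin{theorem}
\label{thm:main}
Let $\alpha \models_K n$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item For every $k = (i,j) \in K$, either $\alpha_k < p$ or $z$ is exact at $j$.
\item The $F$-algebras $\Y_\alpha^{\La}(z)$ and $\HH_\alpha^{\La}$ are isomorphic.
\item The $F$-algebras $\Y_\alpha^{\La}(z)$ and $\HH_\alpha^{\La}$ are derived equivalent.
\end{enumerate}
They imply the next assertion, and they are equivalent to it if $N > 2$.
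\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item The algebra $\Y_\alpha^{\La}(z)$ has a grading of quiver Hecke type.
\end{enumerate}
\end{theorem}

The hypothesis $N > 2$ cannot be dropped, see Remark~\ref{rem:steenrod}. The proof will also give the statement for the whole algebra.

\begin{corollary}
\label{cor:main}
If $n < p$, or if $z$ is exact at every $j \in J$, then $\Y_{d,n}^{\La}(z) \simeq \HH_n^{\La}$. Otherwise these algebras are not derived equivalent. In particular, for $z \in F^\times$ they are isomorphic if and only if $n < p$.
\end{corollary}

\subsection{Proof of sufficiency}

We assume (i). We will construct a system of coordinates such that
\begin{equation}
\label{eq:goal}
(r^{\HH}_{a,b} - r^{\mathrm{Y}}_{a,b})\,e(\bk) \in \PP \qquad \text{for all } a \neq b \text{ and } \bk \in K^\alpha.
\end{equation}
Then \eqref{eq:compare} and Proposition~\ref{prop:embedding} give an isomorphism $\HH_\alpha^{\La} \to \Y_\alpha^{\La}(z)$. It sends $e(\bk), y_a, u_a$ to the elements with the same names, and
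\[
\psi_a \mapsto g_a + \big(r^{\HH}_{a,a+1} - r^{\mathrm{Y}}_{a,a+1}\big).
\]
It maps the image of $P_\alpha$ onto $\mathcal{X}_\alpha$, so (ii), (iii) and (iv) follow.

If $k_a \neq k_b$ then \eqref{eq:goal} holds for any coordinates, by \eqref{eq:localkernel}. For each $k = (i,j)$ occurring in $\alpha$ we choose one of the two cases below, and we use it to define $y_a e(\bk)$ and $u_a e(\bk)$ whenever $k_a = k$. We compute in $\PP e(\bk)$ and we write $\gamma \coloneqq \gamma^{(j)}$. In both cases the formulas are compatible with the action of $\Sy_n$.

\paragraph*{Case $\alpha_k < p$.}
In characteristic zero one would use $\log(1+x_a)$. We replace the logarithm by an interpolation polynomial whose coefficients are symmetric functions. Let
\[
Q(T) \coloneqq \prod_{b \,:\, k_b = k}(T - x_b).
\]
The element $Q(-1)$ is invertible, and $\big(1 - Q(T)/Q(-1)\big)/(1+T)$ is a polynomial in $T$ of degree $\alpha_k - 1 \leq p-2$. It therefore has a primitive $\Phi(T)$ of degree $\alpha_k$ with $\Phi(0) = 0$. The element $\Phi'(0)$ is invertible, and $\Phi'(x_b) = (1+x_b)^{-1}$ whenever $k_b = k$. We set:
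\[
u_a \coloneqq v_a, \qquad y_a \coloneqq \Phi(x_a)/\gamma(v_a),
\]
so that $y_a$ is the product of $x_a$ by a unit.

Let $k_a = k_b = k$. We have $\Phi(x_b) - \Phi(x_a) = (x_b - x_a)h$, with $h \equiv (1+x_b)^{-1}$ modulo $x_b - x_a$. In particular $h$ is invertible. As $(v_a - v_b)\theta_{a,b} = 0$, we have $\gamma(v_a)\theta_{a,b}(y_b - y_a) = \theta_{a,b}(x_b - x_a)h$. By \eqref{eq:localdelta} and \eqref{eq:localkernel}, we get:
\[
r^{\HH}_{a,b} - r^{\mathrm{Y}}_{a,b} = \delta_{a,b}\,\frac{h^{-1} - (1+x_b)}{x_b - x_a} \in \PP e(\bk).
\]

\paragraph*{Case where $z$ is exact at $j$.}
We choose $\phi \in A$ with $\phi' = \gamma^{-1}$ and $\phi(0) = 0$. With $c \coloneqq \gamma^{-N} = \gamma(0)^{-N} \in F^\times$, we set:
\[
u_a \coloneqq \frac{\phi(v_a)}{1 + x_a}, \qquad y_a \coloneqq c\,\big((1+x_a)^{1-N} - 1\big).
\]
These are the products of $v_a$ and $x_a$ by units.

Let $k_a = k_b = k$. Since $(v_a - v_b)^N = 0$, we have:
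\[
(\phi(v_a) - \phi(v_b))^{N-1} = \phi'(v_a)^{N-1}(v_a - v_b)^{N-1} = c\,\delta_{a,b}.
\]
We write $y_b - y_a = (x_b - x_a)h$. Modulo $x_b - x_a$, we have $h \equiv c\,(1+x_b)^{-N}$ and $\theta_{a,b} \equiv c\,(1+x_b)^{1-N}\delta_{a,b}$. Hence $h$ is invertible and
\[
r^{\HH}_{a,b} - r^{\mathrm{Y}}_{a,b} = \frac{\theta_{a,b}h^{-1} - \delta_{a,b}(1+x_b)}{x_b - x_a} \in \PP e(\bk).
\]
This proves \eqref{eq:goal}.

\subsection{Proof of necessity}

We now assume that (i) fails, and we use the notation $\bk, W, E$ of \S\ref{subsec:reduction}. Assertions (iii) and (iv) are stable under extension of scalars (see \cite{Ri} for the first one), so we can suppose that $F$ is algebraically closed. We will use two known results.
\begin{itemize}
\item Derived equivalent finite-dimensional $F$-algebras have isomorphic centres \cite{Ri}, and the identity components $\mathrm{Out}^0$ of their outer automorphism groups are isomorphic algebraic groups \cite{HZS, Rou2}.
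\item Let a reductive group $G$ act on an affine variety, let $\mu$ be a point and let $\lambda$ be a cocharacter of $G$. If $\mu_0 \coloneqq \lim_{s \to 0}\lambda(s)\cdot\mu$ exists and lies in $G\cdot\mu$, then $\mu_0 = g\cdot\mu$ for some $g \in G$ with $\lim_{s \to 0}\lambda(s)g\lambda(s)^{-1} = 1$ \cite[Theorem 3.3]{BMRT}.
\end{itemize}

\begin{lemma}
\label{lem:degeneration}
Let $R$ be a finite-dimensional $F$-algebra with a finite multiplicative filtration $R = R_0 \supseteq R_1 \supseteq \cdots$. If $R$ and $\gr R$ are derived equivalent, then the algebra homomorphism $R \to R/R_1$ has a section.
\end{lemma}

\begin{proof}
We identify $R$ and $\gr R$ as vector spaces by splitting the filtration. Their multiplications are then points $\mu$ and $\mu_0$ of $\mathrm{Hom}(R \otimes R, R)$, on which $G \coloneqq \mathrm{GL}(R)$ acts. If $\lambda(s)$ is the multiplication by $s^m$ in degree $m$, then $\mu_0 = \lim_{s \to 0}\lambda(s)\cdot\mu$.

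The stabiliser of $\mu$ is $\mathrm{Aut}(R)$, which has dimension $\dim\mathrm{Out}^0(R) + \dim R - \dim Z(R)$. The same holds for $\mu_0$ and $\gr R$. By the first result above, the two orbits have the same dimension. As $\mu_0$ lies in the closure of $G\cdot\mu$, they are equal. The second result then gives an algebra isomorphism $g : R \to \gr R$ such that $g - 1$ strictly raises the degree. The restriction of $g^{-1}$ to degree $0$ is a section.
\end{proof}

\paragraph*{Failure of (iii).}
Suppose that (iii) holds. By Theorem~\ref{thm:presentation} and Lemma~\ref{lem:degeneration}, the map $\Y_\alpha^{\La}(z) \to \Y_\alpha^{\La}(z)/\JJ$ has a section. Two idempotents congruent modulo the nilpotent ideal $\JJ$ are conjugate under $1 + \JJ$. So we can assume that the section sends the class of $e(\bk)$ to $e(\bk)$. It then restricts to a section of $E \to FW$, which contradicts Proposition~\ref{prop:nosection}. The same argument applies to the direct sum over all $\alpha$, and this proves Corollary~\ref{cor:main}.

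\paragraph*{Failure of (iv) for $N > 2$.}
Suppose that we have a grading of quiver Hecke type. The idempotents of $\mathcal{X}_\alpha$ have degree $0$, and the ideal $\JJ$ is graded because it is generated by $\rad\mathcal{X}_\alpha$. Hence $E$, $FW$ and $\mathfrak{n} \coloneqq e(\bk)\rad\mathcal{X}_\alpha$ are graded.

As $N > 2$, we have $\theta_a \in \JJ^2$. Theorem~\ref{thm:presentation}(a) then shows that
\[
E/e(\bk)\JJ^2 e(\bk) = (F \oplus V) \rtimes W.
\]
Here $V$ is the image of $\mathfrak{n}$. It has a basis formed by all the $u_a$ and by the $y_a$ with $\Lambda_{k_a} > 1$, so $W$ acts faithfully on it. It is a graded subspace of the graded $FW$-bimodule $\bigoplus_{w \in W} Vw$.

Let $b \in FW$ be non-zero. We have $bV \subseteq Vb$ if and only if all the elements of the support of $b$ act in the same way on $V$, that is, if and only if $b \in Fw$ for some $w \in W$. The action of the connected group $F^\times$ defined by the grading thus permutes the finitely many lines $Fw$, and so it fixes each of them. Hence every $w \in W$ is homogeneous. Having finite order, it has degree $0$.

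We choose preimages $b_w \in E$ of degree $0$. The kernel of $E \to FW$ is $\mathfrak{n}E$ and $\mathfrak{n}$ is nilpotent, so $E = \sum_w Fb_w + \sum_w \mathfrak{n}b_w$. The second sum lies in positive degrees. Thus the subalgebra of degree $0$ of $E$ is spanned by the $b_w$, and it maps isomorphically onto $FW$. This contradicts Proposition~\ref{prop:nosection} and ends the proof of Theorem~\ref{thm:main}.

\section{Degenerate case}
\label{sec:degenerate}

In this section the set $I$ may contain $0$. The \emph{degenerate cyclotomic Yokonuma--Hecke algebra} $\D_{d,n}^{\La}(z)$ is generated by commuting elements $\xi_1, \dots, \xi_n, t_1, \dots, t_n$ with $t_a^d = 1$, and by $f_1, \dots, f_{n-1}$, subject to the braid relations and to:
\begin{gather*}
f_a^2 = 1, \qquad f_a t_b = t_{s_a(b)}f_a, \qquad f_a\xi_b = \xi_b f_a \quad (b \neq a, a+1),
\\
f_a\xi_{a+1} = \xi_a f_a + \delta_a, \qquad \prod_{i \in I}(\xi_1 - i)^{\Lambda_i} = 0.
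\end{gather*}
For $z = 1$ it is a cyclotomic wreath Hecke algebra of \cite{WaWa}. When $d$ is invertible, the same relations with $z = 1/d$ define the degenerate algebra of \cite{Ros}. The summands $\D_\alpha^{\La}(z)$ are defined as in \S\ref{subsec:idempotents}, with $\xi_a$ in place of $X_a$.

\begin{theorem}
\label{thm:degenerate}
For all $\alpha \models_K n$ we have $\D_\alpha^{\La}(z) \simeq \HH_\alpha^{\La}$. In particular, $\D_{d,n}^{\La}(z) \simeq \HH_n^{\La}$.
\end{theorem}

\begin{proof}
We set $\xi_a e(\bk) \coloneqq (i_a + x_a)e(\bk)$ in $\PP$, and we consider the kernel $r_{a,b} \coloneqq \delta_{a,b}/(\xi_b - \xi_a)$. The proof of Proposition~\ref{prop:embedding} gives $\D_\alpha^{\La}(z) \simeq \mathcal{H}^{\La}(r)$. We take the coordinates $u_a \coloneqq v_a$ and $y_a \coloneqq x_a/\gamma_a$. If $k_a = k_b$, then $r_{a,b}e(\bk) = r^{\HH}_{a,b}e(\bk)$ by \eqref{eq:localdelta}. If $k_a \neq k_b$, both elements lie in $\PP$. We conclude by \eqref{eq:compare} and Proposition~\ref{prop:embedding}.
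\end{proof}

For $p \nmid d$, a cyclotomic Yokonuma--Hecke algebra is isomorphic to its degeneration as soon as its quantum characteristic equals the characteristic of $F$ \cite{Ros}. In the modular case $q = 1$, so this condition always holds, but the conclusion does not.

\begin{corollary}
Let $I \subseteq F^\times$ and $z \in F^\times$. Then $\Y_{d,n}^{\La}(z) \simeq \D_{d,n}^{\La}(z)$ if and only if $n < p$.
\end{corollary}

\section{Applications in level one}
\label{sec:levelone}

We now take $I = \{1\}$ and $\Lambda_1 = 1$.

\subsection{The Hecke algebra of \texorpdfstring{$\mathrm{GL}_n(\mathbb{F}_q)$}{GLn(Fq)}}
\label{subsec:yokonuma}

Let $q$ be a prime power with $p \mid q-1$, and let $d \coloneqq q-1$. Let $G \coloneqq \mathrm{GL}_n(\mathbb{F}_q)$ and let $\mathrm{U}_n$ be its subgroup of upper unitriangular matrices.

\begin{corollary}
The algebra $\mathrm{End}_{FG}(F[G/\mathrm{U}_n])$ is isomorphic to $F[\mathbb{F}_q^\times \wr \Sy_n]$ if $n < p$, or if $p = 2$ and $q \equiv 3 \pmod 4$. In all the other cases these algebras are not derived equivalent.
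\end{corollary}

As recalled in the introduction, the case $n < p$ goes back to \cite{Pu}.

\begin{proof}
We identify $t$ with a generator of $\mathbb{F}_q^\times$. By \cite{Yo}, the endomorphism algebra has dimension $d^n n!$. It is generated by the diagonal torus and by the double coset operators $g_a$ of the permutation matrices $s_a$. The defining relations are the braid relations, $g_a t_b = t_{s_a(b)}g_a$ and
\[
g_a^2 = q + \sum_{x \in \mathbb{F}_q^\times}\mathrm{diag}(1, \dots, 1, -x^{-1}, x, 1, \dots, 1)\, g_a,
\]
with $x$ in position $a+1$. This is $g_a^2 = 1 + \delta_a g_a$, where $z = 1$ for even $q$ and $z = t^{d/2}$ for odd $q$. The endomorphism algebra thus surjects onto $\Y_{d,n}^{\La}(z)$, and they are isomorphic by \eqref{eq:dimension}. In the same way $F[\mathbb{F}_q^\times \wr \Sy_n]$ surjects onto $\D_{d,n}^{\La}(z) \simeq \HH_n^{\La}$, which has the same dimension.

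It remains to apply Corollary~\ref{cor:main}. If $p$ is odd, then $z(j(1+u))$ is a scalar, so $z$ is exact at no $j$. If $p = 2$, then $1/\gamma^{(j)}$ is a scalar multiple of $(1+u)^{-1-d/2}$. This is a derivative if and only if the exponent is even, that is, if and only if $q \equiv 3 \pmod 4$.
\end{proof}

\subsection{Algebras without gradings}

In general, Theorem~\ref{thm:main} only excludes gradings of quiver Hecke type. In the following examples we can exclude all of them.

\begin{theorem}
\label{thm:nograding}
Let $p = 2$, let $d \geq 4$ be a power of $2$ and let $z \in F^\times$. In level one, every $\mathbb{Z}$-grading of $\Y_{d,2}^{\La}(z)$ is concentrated in degree $0$.
\end{theorem}

\begin{proof}
We can assume that $F$ is algebraically closed. Our algebra is the algebra $B = C \oplus Cg$ of Section~\ref{sec:lifting}, with $N = d$. It is local, and it is generated by $u_1$ and $v \coloneqq 1 + g$. The element $u_1 + u_2$ is central and $[u_1, g] = (u_1 + u_2)g$. So the ideal generated by the commutators is $\mathfrak{c} \coloneqq (u_1 + u_2)B$, and $\overline{B} \coloneqq B/\mathfrak{c} = F[u,v]/(u^N, v^2)$. We write $[B,B]$ for the linear span of the commutators.

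We fix a grading of $B$. Then $\rad B$, $\mathfrak{c}$ and $[B,B]$ are graded. As $N \geq 4$, the line $Fv$ in $\rad B/\rad^2 B = \rad\overline{B}/\rad^2\overline{B}$ is the image of the square-zero elements of $\overline{B}$, so it is graded too. Hence $B$ has homogeneous generators $u', v'$, of degrees $a, b$, with $v' \in v + \rad^2 B$ and $u' \in u_1 + Fv + \rad^2 B$.

The socle of $\overline{B}$ is spanned by $u^{N-1}v = u'^{N-1}v'$, which has degree $m_0 \coloneqq (N-1)a + b$. Since $[u', v']$ generates $\mathfrak{c}$, it is the product of $u_1 + u_2$ by a unit. Since $(u_1 + u_2)^{N-1}$ annihilates $\mathfrak{c}$, the element $[u', v']^{N-1}u'^{N-1}v'$ is a non-zero scalar multiple of $(u_1 + u_2)^{N-1}u_1^{N-1}v = U^{N-1}v$. Thus:
\begin{equation}
\label{eq:socle}
U^{N-1}v \text{ is homogeneous of degree } m_0 + (N-1)(a+b).
\end{equation}

We compute this degree in a second way. For $x = \lambda g + \mu \in B$, let $\tau(x)$ be the coefficient of $U^{N-1}$ in $\mu$. The linear form $\tau$ vanishes on $[B,B]$. The value $\tau(x^2)$ is the coefficient of $U^{N-1}$ in $\lambda\bar\lambda + \mu^2$. The term $\mu^2$ does not contribute, since $N-1$ is odd, and the cross terms of $\lambda\bar\lambda$ cancel in pairs. So $\tau(x^2)$ is the square of the coefficient of $u^{N-1}$ in $\lambda(u,u)$, that is, of the coefficient of $u^{N-1}v$ in the image of $x$ in $\overline{B}$.

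Let $x \coloneqq u_1^{N-1}v$, with homogeneous components $x_m$. The image of $x_{m_0}$ in $\overline{B}$ is $u^{N-1}v$, so $\tau(x_{m_0}^2) = 1$ and $x_{m_0}^2 \notin [B,B]$. On the other hand, squaring is additive modulo $[B,B]$, and $U^{N-1}g = [u_1, u_1^{N-2}u_2^{N-1}g]$. Hence:
\[
\sum_m x_m^2 \equiv x^2 \equiv (u_1^{N-1}g)^2 = U^{N-1} \equiv U^{N-1}v \pmod{[B,B]}.
\]
It follows that $U^{N-1}v$ has degree $2m_0$. Comparing with \eqref{eq:socle}, we get $(N-2)b = 0$, so $b = 0$.

Suppose that $a \neq 0$. The ideal $(u')$ then contains no non-zero element of degree $0$. The algebra $B/(u')$ is commutative, so it is a quotient of $\overline{B}$ generated by $v$, and its radical has square zero. Hence $v'^2$ lies in $(u')$ and has degree $0$, so $v'^2 = 0$. But then $s_1 \mapsto 1 + v'$ is a lift, which contradicts Theorem~\ref{thm:nolift}. Thus $a = b = 0$.
\end{proof}

\begin{remark}
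\label{rem:steenrod}
Let $p = d = n = 2$ and $z = 1$. The generators $u_1$ and $y \coloneqq 1 + g + u_1$ of $B$ satisfy $u_1^2 = 0$ and $y^2 = u_1 y u_1$. These are the defining relations of the $8$-dimensional subalgebra of the Steenrod algebra generated by $\mathrm{Sq}^1$ and $\mathrm{Sq}^2$. So $B$ is graded by $\deg u_1 = 1$ and $\deg y = 2$. The subalgebra $\mathcal{X}_\alpha = C \oplus C\delta_1 g$ is the centraliser of $u_1$, so it is graded. Thus assertion (iv) of Theorem~\ref{thm:main} holds here, although (i) fails.
\end{remark}

\end{document}
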